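\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LF}{L(\mathbb{F}_{\infty})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aev}{\mathcal{A}^{\mathrm{ev}}}
\newcommand{\Aodd}{\mathcal{A}^{\mathrm{odd}}}
\newcommand{\ad}[1]{\langle #1\rangle}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\begin{document}
\title{Sliding edges: a short proof that the Guionnet--Jones--Shlyakhtenko factors in infinite depth are $\LF$}
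\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guionnet, Jones and Shlyakhtenko attach a tower of $II_1$ factors to a subfactor planar algebra. Hartglass proved that in infinite depth each of these factors is $\LF$. We give a short proof of his theorem by explicit changes of generators. It does not analyze finite truncations of the principal graph, and it uses no interpolated free group factors, free dimension or standard embeddings.
\end{abstract}

\section{Introduction}

The higher relative commutants of a finite index subfactor \cite{Jon83} form its standard invariant, which in the extremal case can be described as a $\lambda$-lattice \cite{Pop95} or as a subfactor planar algebra \cite{Jon99}. Popa proved that every such object comes from a subfactor \cite{Pop95}. Guionnet, Jones and Shlyakhtenko (GJS) reproved this by building a Jones tower $A_0\subset A_1\subset\cdots$ directly from the diagrams of a planar algebra $\cP$ \cite{GJS10}. In finite depth the $A_k$ are interpolated free group factors \cite{GJS11,KS11}. The remaining case was settled by Hartglass \cite{Har13}, and the purpose of this paper is to give a simpler proof of his result.

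\begin{thm*}
Let $\cP$ be a subfactor planar algebra of infinite depth. Then $A_k\cong\LF$ for all $k\geq0$.
\end{thm*}

As he observed, this implies the infinite depth case of a theorem of Popa and Shlyakhtenko \cite{PS03}.

\begin{cor*}
Any subfactor planar algebra of infinite depth is realized by an inclusion of two copies of $\LF$.
\end{cor*}

\subsection{Outline of the proof}

\paragraph{The GJS construction:}
Draw an element of $\cP^+_{n+k}$ as a box with $k$ strings on each side and $2n$ on top. Multiply two boxes by joining them side by side. To take the trace of a box, close up its side strings, sum over all planar pairings of its top strings, and normalize. Then $A_k$ is the von Neumann algebra generated by $\bigoplus_n\cP^+_{n+k}$ in the GNS representation.

Like \cite{Har13}, we start from the graph model of \cite{GJS11}. Each $A_k$ is a finite corner of a $II_\infty$ factor $\cM(\Gamma)$, where $\Gamma$ is the principal or dual principal graph. This factor is generated by a projection of trace $\mu_v$ for each vertex $v$ and a rectangular circular element for each edge. The initial vertex $*$ has the least weight $\mu_v$.

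\paragraph{Earlier proofs:}
Hartglass determines $\cM(\Gamma)$ for finite weighted graphs, by a case analysis of the graphs with two edges followed by inductions on edges and vertices. He shows that each step is a standard embedding in the sense of Dykema, and computes that the free dimensions of the relevant corners tend to infinity. The argument rests on the free product calculations of \cite{Dyk93,DRe11}. A similar route is taken in \cite{BHP12}, and Redelmeier \cite{Red12} extends the same machinery to semifinite amalgamated free products. The isomorphism of the free group factors in the recent preprints \cite{OAI26,Shl26} would make the parameter computation unnecessary, but one would still have to show that $A_k$ is a free group factor at all. We use none of these results.

\paragraph{The present proof:}
For a semifinite algebra $\cN$ we define an algebra $\cN\ad\infty$, the analogue of $\cN*\LF$, by adjoining infinitely many circular elements. There are three steps.
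\begin{enumerate}
\item The algebra $\cM(\Gamma)\ad\infty$ is the same for all graphs of infinite total weight.
\item Since $*$ has the least weight, a piece of each edge of a spanning tree can be slid to $*$. The pieces form an infinite star, and their absolute values generate a free copy of $\LF$. As $\cM(\Gamma)$ is a factor, this gives $\cM(\Gamma)\cong\cM(\Gamma)\ad\infty$.
\item All the factors in question are therefore isomorphic to the algebra of an infinite star with equal weights, which is visibly $\LF\ot B(\ell^2)$.
\end{enumerate}

The tools are classical. Cutting circular elements into blocks and using their polar parts as matrix units is Voiculescu's technique \cite{Voi90}, developed in \cite{Dyk94,Rad94}. We phrase it with Shlyakhtenko's operator-valued semicircular systems \cite{Shl99}. The idea of letting a free copy of $\LF$ absorb everything else comes from \cite{PS03}, where that copy is built into the construction; see also \cite{DRa00} and \cite[Corollary 3.2]{Dyk02}. Step 1 is a version of that idea, and is also related to R\u{a}dulescu's computation of the fundamental group of $\LF$ \cite{Rad92}. What we add is Step 2, an analogue of a Nielsen move, which finds the absorbing copy inside the GJS factor itself.

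\paragraph{Organization:}
Section \ref{sec:prelim} proves the rules for changing circular generators. Section \ref{sec:graph} carries out the three steps. Section \ref{sec:GJS} recalls the graph model and deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\begin{nota}
Every von Neumann algebra has separable predual and carries a faithful normal semifinite trace $\Tr$. Inclusions are unital, and inclusions and isomorphisms preserve $\Tr$. A projection is called \emph{finite} if its trace is finite. In a finite corner $q\cM q$, freeness, distributions and identifications with $\LF$ refer to $\tr=\Tr/\Tr(q)$.

A \emph{shape} in $\cN$ is a pair $(p,q)$ of finite projections of $\cN$. A \emph{list} is a countable family of shapes, with repetitions allowed. We write $L+L'$ for the disjoint union of two lists, and $\infty L$ for the union of countably infinitely many copies of $L$.
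\end{nota}

\begin{defn}
Let $\cN\subset\cM$, let $L=(p_i,q_i)_{i\in I}$ be a list in $\cN$, and let $c_i\in p_i\cM q_i$. Call $c_i$ a \emph{letter} of shape $(p_i,q_i)$, and $c_i^*$ a letter of shape $(q_i,p_i)$. The family $(c_i)$ is \emph{circular over $\cN$} if
\begin{equation}\label{eq:wick}
\Tr(y_1a_1\cdots y_na_n)=\sum_{\pi}\prod_{F}\Tr(a_F)
\end{equation}
whenever $n\geq1$, each $y_k$ is a letter, of shape $(l_k,r_k)$ say, and $a_k\in r_k\cN l_{k+1}$ (indices mod $n$). Here the word is written around the boundary of a disc. The sum runs over the pairings $\pi$ of its letters by noncrossing chords, each joining some $c_i$ to $c_i^*$. The product runs over the regions $F$ cut out by the chords, and $a_F$ is the product, in cyclic order, of the coefficients $a_k$ that border $F$.

If moreover $\cN$ and the $c_i$ generate $\cM$, we write $\cM=\cN\ad L$.
\end{defn}

\begin{rem}\label{rem:basic}
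We use the following standard facts.
\begin{itemize}
\item[(1)] Let $E:\cM\to\cN$ be the trace-preserving expectation. Formula \eqref{eq:wick} says that the real and imaginary parts of the $c_i$ form an $\cN$-valued semicircular family, with covariance given for $a\in\cN$ by
\begin{equation}\label{eq:cov}
E(c_i^*ac_j)=\delta_{ij}\Tr(p_ia)q_i,\quad E(c_iac_j^*)=\delta_{ij}\Tr(q_ia)p_i,\quad E(c_iac_j)=0.
\end{equation}
The Fock space construction provides $\cN\ad L$ for every $L$ (\cite{Shl99}; see \cite[\S3]{GJS11} for semifinite traces). It is unique up to an isomorphism fixing $\cN$, because \eqref{eq:wick} determines the traces of all words.

\item[(2)] Suppose all shapes equal $(q,q)$, with $q\neq0$. Then \eqref{eq:wick} says exactly that the $\Tr(q)^{-1/2}c_i$ are $*$-free standard circular elements of $q\cM q$, $*$-free from $q\cN q$ \cite[Lectures 11 and 14]{NS06}. A countably infinite such family generates $\LF$.

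\item[(3)] Both sides of \eqref{eq:wick} are linear and $\sigma$-weakly continuous in each $a_k$. So it suffices to check \eqref{eq:wick} for coefficients from a $\sigma$-weakly dense subalgebra containing the $p_i$ and $q_i$.
\end{itemize}
\end{rem}

\begin{lem}\label{lem:moves}
Circular families can be regrouped and cut, as follows.
\begin{itemize}
\item[(a)] Let $C$ and $C'$ be families with shapes in $\cN$. Then $C\sqcup C'$ is circular over $\cN$ if and only if $C$ is circular over $\cN$ and $C'$ is circular over $W^*(\cN,C)$. Thus $\cN\ad{L+L'}=\cN\ad L\ad{L'}$.
\item[(b)] Let $c$, of shape $(p,q)$, belong to a circular family over $\cN$. Suppose $p=\sum_ju_ju_j^*$ and $q=\sum_kv_kv_k^*$ for countably many partial isometries $u_j,v_k\in\cN$. Replace $c$ by the elements $c_{jk}=u_j^*cv_k$, of shapes $(u_j^*u_j,v_k^*v_k)$. The new family is circular over $\cN$, and together with $\cN$ it generates the same algebra. Any number of members may be cut at once.
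\end{itemize}
\end{lem}

\begin{proof}
(a) Either condition makes $C$ circular over $\cN$. Consider a word with at least one letter from $C'$. A noncrossing pairing of its letters amounts to a noncrossing pairing of the $C'$-letters, together with a noncrossing pairing of the $C$-letters in each resulting region. Sum over the latter using \eqref{eq:wick} for $C$. Then \eqref{eq:wick} for $C\sqcup C'$ becomes \eqref{eq:wick} for $C'$, with coefficients that are words in $\cN$ and the $C$-letters. Now apply Remark \ref{rem:basic}(3).

(b) Expand a word in the new letters by \eqref{eq:wick} for the old ones. A chord from $c_{jk}$ to $c_{j'k'}^*$ inserts $u_j^*u_{j'}$ into the trace on one of its sides and $v_{k'}^*v_k$ into the trace on the other. The term vanishes unless $(j,k)=(j',k')$, and in that case the inserted projections are absorbed by the adjacent coefficients. This is \eqref{eq:wick} for the new family. Finally, $c=\sum_{j}\sum_k u_jc_{jk}v_k^*$ strongly.
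\end{proof}

Call a countable set $Q$ of finite projections of $\cN$ \emph{full} if their central supports have supremum $1$. A partition of unity into finite projections is full, and so is a single nonzero finite projection in a factor. Put $K_Q=\sum_{p,q\in Q}\infty(p,q)$.

\begin{lem}\label{lem:absorb}
If $Q$ is full, then $\cN\ad{K_Q+L}\cong\cN\ad{K_Q}$ for every list $L$ in $\cN$. Consequently $\cN\ad\infty:=\cN\ad{K_Q}$ does not depend on the full set $Q$, up to isomorphism, and
\begin{equation}\label{eq:absorb}
\cN\ad L\ad\infty\cong\cN\ad\infty.
\end{equation}
\end{lem}

\begin{proof}
By comparison of projections, every finite projection of $\cN$ is a countable sum of projections, each equivalent to a subprojection of a member of $Q$. After cutting $L$ by Lemma \ref{lem:moves}(b), we may therefore assume that each entry $(p',q')$ of $L$ has $p'\leq p$ and $q'\leq q$ for some $p,q\in Q$. A copy of $(p,q)$ can be cut into four blocks, one of which is $(p',q')$. Allot infinitely many copies to each entry of $L$. This cuts $K_Q$ into a list of the form $\infty L+L'$, and adding $L$ to such a list does not change it.

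If $Q'$ is also full, we get $\cN\ad{K_Q}\cong\cN\ad{K_Q+K_{Q'}}\cong\cN\ad{K_{Q'}}$. For \eqref{eq:absorb}, take $Q$ to be a partition of unity in $\cN$. It is full in $\cN\ad L$ too, and $\cN\ad L\ad{K_Q}=\cN\ad{L+K_Q}$.
\end{proof}

\section{The von Neumann algebra of an infinite connected graph}\label{sec:graph}

\begin{defn}
Let $\Gamma$ be a graph with countably many vertices and edges, and with a weight $\mu_v>0$ on each vertex. Let $\ell^\infty(\Gamma)$ be the algebra of bounded functions on the vertices, with minimal projections $p_v$ of trace $\mu_v$. Let $L_\Gamma$ have one entry $(p_v,p_w)$ for each edge, where $v$ and $w$ are its endpoints. Set
\[
\cM(\Gamma)=\ell^\infty(\Gamma)\ad{L_\Gamma},
\]
and write $x_e$ for the generator of the edge $e$. The order of the endpoints does not matter, since $x_e$ can be replaced by $x_e^*$.
\end{defn}

\begin{thm}\label{thm:graph}
Suppose that $\Gamma$ is connected, has infinitely many vertices, and has a vertex of least weight. If $\cM(\Gamma)$ is a factor, then $p\cM(\Gamma)p\cong\LF$ for every nonzero finite projection $p\in\cM(\Gamma)$.
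\end{thm}

The proof takes three lemmas. Throughout, $\Gamma$ is as in the first sentence of the theorem and $D=\ell^\infty(\Gamma)$. Using connectedness, number the vertices $0,1,2,\dots$ so that $0$ has least weight and each $n\geq1$ is joined by an edge $e_n$ to some vertex $m(n)<n$.

\begin{lem}\label{lem:forget}
Let $B=L^\infty(0,\infty)$, with the Lebesgue integral as trace. Then $\cM(\Gamma)\ad\infty\cong B\ad\infty$.
\end{lem}

\begin{proof}
Since $\sum_v\mu_v=\infty$, we can embed $D$ in $B$ by tiling $(0,\infty)$ with intervals of lengths $\mu_v$. Let $\Lambda=\sum_v\infty(p_v,p_v)$. The $p_v$ are central in $D\ad\Lambda$ and in $B\ad\Lambda$, so Remark \ref{rem:basic}(2) gives
\[
D\ad\Lambda=\bigoplus_v\LF,\qquad B\ad\Lambda=\bigoplus_v\big(p_vB*\LF\big).
\]
In both, the unit of the $v$-th summand has trace $\mu_v$. As $p_vB\cong L(\Z)$, the two algebras are isomorphic. By \eqref{eq:absorb},
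\[
\cM(\Gamma)\ad\infty\cong D\ad\infty\cong D\ad\Lambda\ad\infty\cong B\ad\Lambda\ad\infty\cong B\ad\infty.\qedhere
\]
\end{proof}

Next we compute the algebra of a star centered at $0$.

\begin{lem}\label{lem:star}
Let $c_1,c_2,\dots$ be a finite or infinite circular family over $D$, with $c_j$ of shape $(p_j,p_0)$. Let $c_j=u_j|c_j|$ be the polar decompositions.
\begin{itemize}
\item[(a)] We have $u_j^*u_j=p_0$ and $u_ju_j^*\leq p_j$.
\item[(b)] Suppose the family is infinite. Put $S=W^*(D,c_1,c_2,\dots)$ and $T=W^*(D,u_1,u_2,\dots)$. Then
\begin{equation}\label{eq:star}
S=\big(\LF\ot B(\ell^2)\big)\oplus\bigoplus_{j\geq1}\C(p_j-u_ju_j^*),
\end{equation}
where $p_0$ is a minimal projection of $1\otimes B(\ell^2)$. Moreover $S=T\ad{\infty(p_0,p_0)}$.
\end{itemize}
\end{lem}

\begin{proof}
Apply \eqref{eq:wick} to $c_{j_1}^*c_{j_1}\cdots c_{j_n}^*c_{j_n}$. Noncrossing pairings of the $2n$ letters correspond bijectively to noncrossing partitions $\sigma$ of $\{1,\dots,n\}$: two indices share a block when the gaps inside the corresponding factors $c^*c$ border the same region. The pairing is allowed exactly when $k\mapsto j_k$ takes a constant value $j(V)$ on each block $V$. The region of $V$ then contributes $\mu_{j(V)}$, and the other $n+1-|\sigma|$ regions contribute $\mu_0$ each. So in the corner at $p_0$, the elements $h_j=c_j^*c_j/\mu_0$ satisfy
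\[
\tr(h_{j_1}\cdots h_{j_n})=\sum_{\sigma\text{ allowed}}\ \prod_{V\in\sigma}\frac{\mu_{j(V)}}{\mu_0}.
\]
Thus their mixed free cumulants vanish, and every free cumulant of $h_j$ is $\mu_j/\mu_0$. In other words, the $h_j$ are free, and $h_j$ is free Poisson of rate $\mu_j/\mu_0\geq1$. A free Poisson law of rate at least $1$ has no atoms \cite[Lectures 11 and 12]{NS06}. In particular $h_j$ has support $p_0$, which gives (a).

For (b), the $h_j$ generate $L(\Z)*L(\Z)*\cdots=\LF$. With $u_0=p_0$, the elements $u_ju_k^*$ for $j,k\geq0$ are matrix units. The algebra $T$ is generated by them and by the projections $p_j-u_ju_j^*$, which are orthogonal to them. Hence $p_0Tp_0=\C p_0$. Since $S$ is generated by $T$ and the $h_j$, we get \eqref{eq:star}. Finally, $p_0Sp_0=\LF$ is generated by an infinite $*$-free family of circular elements, and this family is trivially free from $p_0Tp_0$. By Remark \ref{rem:basic}(2), $S=T\ad{\infty(p_0,p_0)}$.
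\end{proof}

The main point is that such a star can be split off from $\Gamma$.

\begin{lem}\label{lem:slide}
$\cM(\Gamma)\cong\cM(\Gamma)\ad{\infty(p_0,p_0)}$.
\end{lem}

\begin{proof}
Take $x_{e_n}$ to have shape $(p_n,p_{m(n)})$. Put $u_0=p_0$, and define recursively
\[
c_n=x_{e_n}u_{m(n)},\qquad d_n=x_{e_n}\big(p_{m(n)}-u_{m(n)}u_{m(n)}^*\big),\qquad u_n=\text{the polar part of }c_n.
\]
Let $S_n=W^*(D,c_1,\dots,c_n)$, and let $R_n$ consist of $d_1,\dots,d_n$ and the $x_e$ with $e\notin\{e_1,\dots,e_n\}$. We claim that for every $n\geq0$:
\begin{itemize}
\item[(i)] $c_1,\dots,c_n$ is circular over $D$, with $c_j$ of shape $(p_j,p_0)$;
\item[(ii)] $R_n$ is circular over $S_n$, with $d_j$ of shape $(p_j,\,p_{m(j)}-u_{m(j)}u_{m(j)}^*)$.
\end{itemize}
For $n=0$ this is the definition of $\cM(\Gamma)$. Assume it for $n-1$. By Lemma \ref{lem:star}(a), $u_{m(n)}\in S_{n-1}$ is a partial isometry from $p_0$ into $p_{m(n)}$. So replacing $x_{e_n}$ by $c_n$ and $d_n$ is a cut over $S_{n-1}$ as in Lemma \ref{lem:moves}(b), and $\{c_n\}\sqcup R_n$ is circular over $S_{n-1}$. Lemma \ref{lem:moves}(a) now gives (ii). It also gives (i), because $c_n$ is circular over $S_{n-1}$ and its shape $(p_n,p_0)$ lies in $D$.

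By (i), the whole sequence $(c_n)$ is circular over $D$. Let $T\subset S$ be as in Lemma \ref{lem:star}(b). Let $R$ consist of all the $d_n$ and the $x_e$ with $e\notin\{e_1,e_2,\dots\}$. Its list of shapes $L$ lies in $T$. By (ii), each finite subfamily of $R$ is circular over $S_n$ for all large $n$, so $R$ is circular over $S$ by Remark \ref{rem:basic}(3). Since $x_{e_n}=c_nu_{m(n)}^*+d_n$, the algebra $\cM(\Gamma)$ is generated by $S$ and $R$. Therefore
\[
\cM(\Gamma)=S\ad L=T\ad{\infty(p_0,p_0)+L}.
\]
Adding $\infty(p_0,p_0)$ to the last list does not change it, so Lemma \ref{lem:moves}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Since $\cM(\Gamma)$ is a factor, $\{p_0\}$ is full in it. Lemmas \ref{lem:slide} and \ref{lem:forget} give
\[
\cM(\Gamma)\cong\cM(\Gamma)\ad\infty\cong B\ad\infty.
\]
Hence all graphs satisfying the hypotheses of the theorem have the same algebra, up to trace-preserving isomorphism.

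Let $\Sigma$ be the star with infinitely many leaves and all weights equal to $\Tr(p)$. For this graph the projections $p_j-u_ju_j^*$ in \eqref{eq:star} have trace zero. So $\cM(\Sigma)=\LF\ot B(\ell^2)$, and the minimal projections of $1\otimes B(\ell^2)$ have trace $\Tr(p)$. In particular $\Sigma$ satisfies the hypotheses, and $\cM(\Gamma)\cong\cM(\Sigma)$. Finite projections of equal trace in a factor are equivalent, so $p\cM(\Gamma)p\cong\LF$.
\end{proof}

\section{The GJS factors in infinite depth}\label{sec:GJS}

Let $\cP$ be a subfactor planar algebra with loop parameter $\delta>1$ and principal graph $\Gamma$. Weight each vertex $v$ by the dimension $\mu_v$ of the corresponding irreducible bimodule. This is the square root of a Jones index, so $\mu_v\geq1=\mu_*$.

We quote the following from \cite[Lemma 3, Theorem 4 and \S3]{GJS11}, where no assumption is made on the depth. There is a $II_\infty$ factor $\cM_+=W^*(\cA,X)$, with trace-preserving expectation $E$ onto $\cA$, such that:
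\begin{itemize}
\item[(G1)] $\cA=\Aev\oplus\Aodd$ is a direct sum of type $I$ factors indexed by the even and odd vertices of $\Gamma$. A minimal projection in the summand $v$ has trace $\mu_v$. There is a normal embedding $\iota:\Aev\to\Aodd$, not trace-preserving, whose inclusion graph is $\Gamma$.
\item[(G2)] $X$ is an $\cA$-valued semicircular element. Its variance $a\mapsto E(XaX)$ equals $\iota$ on $\Aev$ and maps $\Aodd$ into $\Aev$.
\item[(G3)] For even $k$, $A_k$ is a finite corner of $\cM_+$. For odd $k$, it is a finite corner of the factor $\cM_-$ built in the same way from the dual planar algebra.
\end{itemize}
The passage to the graph algebra is also due to \cite{GJS11}. We include it to match our normalization.

\begin{lem}[\cite{GJS11}]\label{lem:model}
Choose a minimal projection $p_v$ in each summand of $\cA$, and let $r=\sum_vp_v$. Then $r\cM_+r\cong\cM(\Gamma)$.
\end{lem}

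\begin{proof}
Let $s(e)$ and $t(e)$ be the even and odd endpoints of an edge $e$. By (G1) there are partial isometries $w_e\in\Aodd$ with $w_e^*w_e=p_{t(e)}$ and $\iota(p_v)=\sum_{s(e)=v}w_ew_e^*$. Put $x_e=\mu_{s(e)}^{1/2}\,p_{s(e)}Xw_e$. The real and imaginary parts of these elements form an $\cA$-valued semicircular family \cite[Lemma 5(a)]{GJS11}. For $a\in\cA$ we have $x_eax_f=0$ and
\[
E(x_e^*ax_f)=(\mu_{s(e)}\mu_{s(f)})^{1/2}\,w_e^*\,\iota(p_{s(e)}ap_{s(f)})\,w_f=\delta_{ef}\Tr(p_{s(e)}a)\,p_{t(e)}.
\]
The remaining identity in \eqref{eq:cov} follows from this one by the trace property. So $(x_e)$ is circular over $\cA$ with list $L_\Gamma$.

Let $P$ be the unit of $\Aev$ and put $Y=PX$. By (G2), $E(z^*z)=0$ when $z$ is $PXP$, $(1-P)X(1-P)$, or $aY-Y\iota(a)$ with $a\in\Aev$. Thus $X=Y+Y^*$, and for even $v$ and $a\in\Aev$,
\[
ap_va^*Y=ap_vY\iota(p_v)\iota(a^*)=\mu_v^{-1/2}\sum_{s(e)=v}a\,x_ew_e^*\,\iota(a^*).
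\]
As $P$ is a sum of projections of the form $ap_va^*$, the algebra $\cA$ and the $x_e$ generate $\cM_+$. Since $x_e=rx_er$, the corner $r\cM_+r$ is generated by $r\cA r=\ell^\infty(\Gamma)$ and the $x_e$.
\end{proof}

\begin{thm}
If $\cP$ has infinite depth, then $A_k\cong\LF$ for all $k\geq0$.
\end{thm}

\begin{proof}
The graph $\Gamma$ is connected and infinite, and $*$ has least weight. By Lemma \ref{lem:model}, $\cM(\Gamma)$ is a corner of the factor $\cM_+$, so it is a factor. Since $\Tr(r)=\infty$, every finite projection of $\cM_+$ is equivalent to one under $r$. Theorem \ref{thm:graph} and (G3) give the result for even $k$. The dual planar algebra also has infinite depth, so the same argument in $\cM_-$ gives it for odd $k$.
\end{proof}

The corollary in the introduction follows, since $A_0\subset A_1$ has standard invariant $\cP$ \cite{GJS10}.

\end{document}
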